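# The mod 2 Chow characteristic images of the spin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the image of the mod 2 Chow ring of $B\mathrm{Spin}(N)$ in that of a maximal torus. It was known for $N\le 13$. We determine it for every $N\not\equiv2\pmod 4$, where it is the ring of squares of Weyl invariants. We also determine it for $N=14$, where it contains a new class of degree 17. For every $N\equiv 2\pmod4$ we determine it outside codimension two.

## 1. Introduction

Let $F$ be a field of characteristic different from 2, and write $\mathrm{Ch}=\mathrm{CH}/2$. For a split reductive group $G$ with split maximal torus $T$ and Weyl group $W$, put
$$\mathcal I(G)=\operatorname{Im}\big(\mathrm{Ch}(BG)\to \mathrm{Ch}(BT)^W\big).$$
Chow rings of classifying spaces are those of Totaro [T1].

Let $G=\mathrm{Spin}(N)$ with $N\ge7$, and let $n=\lfloor N/2\rfloor$. Then $\mathrm{Ch}(BT)=P[z]$, where
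$$P=\mathbb F_2[x_1,\dots,x_n]/(x_1+\dots+x_n).$$
Let $c_i$ be the elementary symmetric functions of the $x_j$, and put $A=\mathbb F_2[c_2,\dots,c_n]$. Let $t$ be the restriction of the top Chern class of the spin representation ($N$ odd) or of a half-spin representation ($N$ even). We write $R^{(2)}$ for the subring of squares of an $\mathbb F_2$-algebra $R$.

For $I\subset[n]=\{1,\dots,n\}$ put $x_I=\sum_{i\in I}x_i$. Call $I$ *even* if $|I|$ is even, and *large* if moreover $|I|\ge4$. Put $E_n=\prod_{I\text{ large}}x_I$.

### Previous results

* Karpenko [K1, Theorem 1.1] proved that $\mathcal I(\mathrm{Spin}(N))$ is the ring of squares in $\mathrm{Ch}(BT)^W$ for $N=7,8,9,11,12,13$.
* Baek [B1] determined the image for $N=10$. His answer can be written as $(A^{(2)}+c_5A)[t]$. He also showed that the multiples of $E_n$ by Weyl invariants lie in the image for the special Clifford group $\Gamma^+(2n)$.
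* For general $N$, Karpenko [K1, K2, K3] and Baek [B2] decided which of the standard generators of the integral Weyl invariants lie in the integral image. Karpenko [K4] treated $\Gamma^+(12)$ and obtained constraints in higher rank.

To my knowledge, $\mathcal I(\mathrm{Spin}(N))$ was not known for any $N\ge14$.

### New results

**Theorem A.** *For every $N\ge 7$ with $N\not\equiv2\pmod4$,*
$$\mathcal I(\mathrm{Spin}(N))=\mathbb F_2[c_2^2,\dots,c_n^2,t]=\big(\mathrm{Ch}(BT)^W\big)^{(2)}.$$

In the remaining case $N=2n$ with $n$ odd. The derivations $D_{ij}=\partial/\partial x_i+\partial/\partial x_j$ act on $P$. Define the ring
$$B_n=\{f\in A:\ x_I\text{ divides }D_{ij}f\text{ for all even }I\text{ and all }i,j\in I\}.$$
The conditions with $|I|=2$ hold automatically, since $f$ is a polynomial in $x_i+x_j$, $x_ix_j$ and the other variables.

**Theorem B.** *Let $n\ge5$ be odd. Then $\mathcal I(\mathrm{Spin}(2n))=M_n[t]$ for a graded ring $M_n$ with $A^{(2)}\subset M_n\subset B_n$. Moreover:*

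1. *$B_n$ is the reflexive hull of the $A^{(2)}$-module $M_n$. That is, $f\in A$ lies in $B_n$ if and only if the ideal $\{a\in A: a^2f\in M_n\}$ lies in no prime of height one.*
2. *$M_n=B_n=A^{(2)}$ in degrees at most $2^{n-3}$.*
3. *$E_nA$ is the largest ideal of $A$ contained in $M_n$.*

**Theorem C.** *We have $\mathcal I(\mathrm{Spin}(14))=B_7[t]$. Explicitly, $f\in\mathbb F_2[c_2,\dots,c_7]$ lies in the image if and only if both of the following hold:*

* *$f$ becomes a square on setting $c_7=0$;*
* *$f$ lies in $\mathbb F_2[e_2^2,e_3^2,e_4^2,b_2,b_3]$ after the substitution*
$$X^7+c_2X^5+\dots+c_7=(X^4+e_2X^2+e_3X+e_4)(X^3+b_2X+b_3).$$

*The lowest degree containing a non-square of the image is 17, and the only such class in that degree is*
$$\theta=\sum_{k=1}^6x_k\prod_{I\text{ even},\ I\supset\{k,7\}}x_I .$$

Section 7 also determines $\mathcal I(\Gamma^+(14))$.

These theorems have an integral form. Let $\Phi:\mathrm{CH}(BG)\to\mathrm{CH}(BT)^W$ be restriction, and let $\mathrm{red}$ be reduction mod 2 on $\mathrm{CH}(BT)^W$. The kernel of $\mathrm{red}$ is $2\,\mathrm{CH}(BT)^W$, so
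$$\operatorname{Im}\Phi+2\,\mathrm{CH}(BT)^W=\mathrm{red}^{-1}(\mathcal I(G)).$$
Thus Theorems A and C compute $\operatorname{Coker}\Phi\otimes\mathbb Z/2$. For $N=10$ the torsion index is 2, so the left side is $\operatorname{Im}\Phi$ by [T2]. The main theorem of [B1] is then the case $n=5$ of Proposition 4 below.

Two questions are not settled here. I do not know whether $M_n=B_n$ for odd $n\geq 9$. For $N\ge13$ the torsion index exceeds 2, and I do not determine $\operatorname{Im}\Phi$ itself.

The earlier upper bounds use Steenrod operations. Ours come from non-toral elementary abelian 2-subgroups, in the spirit of Quillen [Q]. The lower bounds come from push-forwards along quadrics and, for $\theta$, from the open orbit of $\mathrm{Spin}(14)$ on projective spinors.

## 2. Preliminaries

We use two facts from invariant theory.

**(I1)** Let $H$ be an $\mathbb F_2$-space of linear forms in a polynomial ring $O$ over $\mathbb F_2$. The polynomial $\Psi_H(X)=\prod_{h\in H}(X+h)$ is additive. The invariants of $O[z]$ under the translations $z\mapsto z+h$, $h\in H$, form the ring $O[\Psi_H(z)]$. Indeed, on division by $\Psi_H(z)$, an invariant remainder takes the same value at $|H|$ points and so is constant in $z$.

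**(I2)** Suppose a finite group acts faithfully on a vector space. A homogeneous system of parameters consisting of invariants generates the invariant ring if the product of its degrees is the group order [Ke]. For example, $P^{S_n}=A$ for $n\ge3$.

The standard torus $\tilde T$ of $\Gamma=\Gamma^+(N)$ has character basis $z,x_1,\dots,x_n$. The $\pm x_i$ are the nonzero weights of the vector representation $V$. Call $I\subset[n]$ *admissible* if $N$ is odd or $I$ is even. The (half-)spin weights are the $z-x_I$ with $I$ admissible, so $t=\prod_{I\text{ admissible}}(z+x_I)$.

The group $W$ is generated by $S_n$, which fixes $z$, and by the sign changes $w_I$ with $I$ admissible. Here $w_I$ negates the $x_i$ with $i\in I$ and sends $z$ to $z-x_I$.

The group $\mathrm{Spin}(N)$ is the kernel of the character $2z-\sum x_i$ of $\Gamma$. Hence $B\mathrm{Spin}(N)$ is the complement of the zero section in a line bundle over $B\Gamma$, and $\mathrm{Ch}(B\Gamma)\to\mathrm{Ch}(B\mathrm{Spin}(N))$ is onto. Therefore
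$$\mathcal I(\mathrm{Spin}(N))\text{ is the reduction of }\mathcal I(\Gamma^+(N))\text{ modulo }c_1.\tag{1}$$
The Chern classes of this character, of $V$, and of the (half-)spin representation show that $c_1,c_i^2,t\in\mathcal I(\Gamma)$.

Put $\tilde A=\mathbb F_2[c_1,\dots,c_n]$ and $\tilde M_n=\tilde A\cap\mathcal I(\Gamma^+(2n))$. Let $M_n$ be the image of $\tilde M_n$ in $A$. Define
$$\Psi_r(X)=\prod_{I\subset[r]\text{ even}}(X+x_I),\qquad a_r=\prod_{r\in I\subset[r],\ I\text{ even}}x_I=\Psi_{r-1}(x_{r-1}+x_r).$$
Additivity gives
$$\Psi_r=\Psi_{r-1}^2+a_r\Psi_{r-1}.\tag{2}$$

**Lemma 1.** *We have $\mathcal I(\Gamma^+(2n))=\tilde M_n[t]$ and $\mathcal I(\mathrm{Spin}(2n))=M_n[t]$. The coefficients of $\Psi_n$ lie in $\tilde M_n$.*

*Proof.* By (I1), any $f\in\mathcal I(\Gamma)$ has the form $\sum_{r\le d}f_rt^r$ with $f_r\in\tilde A$. Pull back along the scalar multiplication $\mathbb G_m\times\Gamma\to\Gamma$. Since $\mathrm{Ch}(B(\mathbb G_m\times\Gamma))=\mathrm{Ch}(B\Gamma)[\zeta]$, every $\zeta$-coefficient of $f(z+\zeta)$ lies in $\mathcal I(\Gamma)$. The leading coefficient is $f_d$. Subtract $f_dt^d$ and induct on $d$.

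The spin case follows from (1). The last assertion follows from $t(z+\zeta)=t+\Psi_n(\zeta)$. ∎

## 3. The obstruction, and the proof of Theorem A

Recall that $\mathrm{Ch}(B\mu_2^r)$ is the symmetric algebra on the character group, and that inner automorphisms of $G$ act trivially on $\mathrm{Ch}(BG)$.

**Proposition 2.** *Let $f\in\mathcal I(\Gamma^+(N))$, let $I\neq\emptyset$ be admissible, and let $i,j\in I$. Then $x_I$ divides $\partial f/\partial z$ and $D_{ij}f$ in $\mathbb F_2[z,x_1,\dots,x_n]$.*

*Proof.* Extending $F$ can only enlarge the image, so assume $F$ algebraically closed. Choose an orthonormal basis $v_1,\dots,v_N$ such that $\tilde T$ is the preimage of the rotations of the planes $\langle v_{2r-1},v_{2r}\rangle$.

Let $\nu\in\Gamma$ be the Clifford product of the $v_{2r-1}$ with $r\in I$, multiplied by $v_N$ if $|I|$ is odd. Rescale it so that $\nu^2=1$. It normalizes $\tilde T$ and acts as $w_I$. Hence it centralizes
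$$\Lambda_0=\{a\in\tilde T:\ a^2=1,\ x_I(a)=1\}.$$
So $\Lambda=\Lambda_0\times\langle\nu\rangle$ is elementary abelian, and
$$\mathrm{Ch}(B\Lambda)=\big(\mathbb F_2[z,x_1,\dots,x_n]/(x_I)\big)[u],$$
where $u$ is the character with kernel $\Lambda_0$. A class on $B\Gamma$ with torus restriction $f$ restricts to $\Lambda$ as $f_0+f_1u+\cdots$, with $f_0=f\bmod x_I$.

For $s\in\tilde T$ we have $s\nu s^{-1}=a\nu$, where $a=s\,w_I(s)^{-1}$. The coordinates of $a$ are
$$z(a)=\prod_{r\in I}x_r(s),\qquad x_r(a)=x_r(s)^2\ \ (r\in I),\qquad x_r(a)=1\ \ (r\notin I).$$
Suppose $a\in\Lambda_0$. Then $s$ normalizes $\Lambda$. It fixes $u$ and sends each character $\chi$ of $\Lambda_0$ to $\chi+\langle\chi,a\rangle u$, where the pairing takes values in $\mathbb F_2$. The restricted class is invariant under this substitution. Comparing coefficients of $u$ shows that the derivative of $f_0$ in the direction $a$ is zero.

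Take $x_i(s)=-1$ and all other coordinates of $s$ equal to 1. The resulting direction is $\partial/\partial z$. For $i\ne j$, take $x_i(s)=\sqrt{-1}=x_j(s)^{-1}$ and all other coordinates equal to 1. The resulting direction is $D_{ij}$. In both cases $a\in\Lambda_0$. ∎

**Proof of Theorem A.** Since $N\not\equiv2\pmod4$, the set $I=[n]$ is admissible, and $x_I=c_1$. By (1) and Proposition 2, every $f\in\mathcal I(\mathrm{Spin}(N))$ is killed by $\partial/\partial z$ and by all $D_{in}$. These are the coordinate derivations of $P[z]=\mathbb F_2[z,x_1,\dots,x_{n-1}]$. So $f$ is a square. Its square root is unique, hence $W$-invariant.

Conversely, let $H\subset P$ be the space of the forms $x_I$ with $I$ admissible. By (I1) and (I2), $\mathrm{Ch}(BT)^W=A[\Psi_H(z)]$. Each element of $H$ comes from exactly two admissible sets, which are complementary. So $t=\Psi_H(z)^2$. The squares of the invariants therefore form the ring $\mathbb F_2[c_2^2,\dots,c_n^2,t]$, which lies in the image. ∎

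Proposition 2 also shows that $M_n\subset B_n$ for odd $n$.

## 4. Constructing classes

Let $s_{kr}$ be the transposition of $x_k$ and $x_r$, with $s_{rr}=1$. For a polynomial $g$ symmetric in $x_1,\dots,x_{r-1}$, put
$$\tau_r(g)=\sum_{k=1}^r s_{kr}\left(\frac{a_r\,g}{\prod_{j<r}(x_j+x_r)^2}\right).$$

**Proposition 3.** *For $n\ge2$, we have $\tau_n(\tilde M_{n-1}[x_n])\subset\tilde M_n$ and $E_n\tilde A\subset\tilde M_n$.*

The second inclusion is due to Baek [B1], who proved it using the spinor cone.

*Proof.* Let $Q$ be the quadric of isotropic lines in $V$. Let $L$ be the standard Levi subgroup of the stabilizer of the line of weight $x_n$. The roots of $L$ lie in $\langle z,x_1,\dots,x_{n-1}\rangle$, and its coroots vanish on $x_n$. So $L=\Gamma^+(2n-2)\times\mathbb G_m$, compatibly with our coordinates.

For $g\in\tilde M_{n-1}[x_n]$, the polynomial $\Psi_{n-1}(z)g$ is thus the torus restriction of a class in $\mathrm{Ch}(BL)=\mathrm{Ch}_\Gamma(Q)$. Push this class forward to $\mathrm{Ch}(B\Gamma)$, and compute its torus restriction by applying the localization formula [EG] to an integral lift.

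The fixed points are the lines of weights $\pm x_k$. At the two lines of weights $\pm x_n$, the tangent Euler class reduces mod 2 to $\prod_{j<n}(x_j+x_n)^2$. This is nonzero, so the formula may be reduced mod 2. The numerators at these two points add up to
$$\big(\Psi_{n-1}(z)+\Psi_{n-1}(z+x_{n-1}+x_n)\big)g=a_ng.$$
The other pairs of fixed points are obtained by applying $s_{kn}$. The total is $\tau_n(g)$.

For $f\in\tilde A$, Lagrange interpolation gives
$$\tau_n(x_n^{n-1}E_{n-1}f)=E_nf\sum_k\frac{x_k^{n-1}}{\prod_{j\ne k}(x_j+x_k)}=E_nf.$$
The second inclusion follows by induction, starting from the torus $\Gamma^+(2)$. ∎

From now on $n\ge5$ is odd. The linear map $I\mapsto x_I\in P$ is then injective on even subsets. Let $Z_I\subset\operatorname{Spec}P$ be the hyperplane $x_I=0$.

**Proposition 4.** *If $f\in A$ restricts to a square on $Z_I$ for every large $I$, then $f\in M_n$.*

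*Proof.* We first prove the following claim by induction on $r$, for $3\le r\le n$.

*Suppose given polynomial functions $\phi_I$ on $Z_I$, for the large $I\subset[r]$, which agree on pairwise intersections. Then some $P^{(2)}$-linear combination of the coefficients of $\Psi_r$ restricts to $\phi_I^2$ on each $Z_I$.*

For $r=3$ there is nothing to prove. Let $r\ge4$.

Any three distinct forms $x_J$ with $J$ even and $r\in J$ are linearly independent. It follows that a single $p\in P$ restricts to $\phi_J$ for all large $J\ni r$. Indeed, suppose $p$ works on some of these hyperplanes. On the next one, $\phi_J-p$ is divisible by the equations of the earlier ones. These equations remain pairwise coprime there, so we can correct $p$ by a multiple of their product.

Now let $I\subset[r-1]$ be large. On $Z_I$ the factors of $a_r$ coincide in pairs $x_J=x_{J\triangle I}$, and distinct pairs give distinct nonzero forms. Each pair contains a large set, because two 2-element sets containing $r$ cannot have symmetric difference $I$. The function $\phi_I-p$ vanishes on $Z_I\cap Z_J$ for every large $J\ni r$. Hence
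$$\phi_I-p=\sqrt{a_r|_{Z_I}}\;\phi_I'$$
for a polynomial function $\phi'_I$.

The $\phi'_I$ agree on pairwise intersections, since $a_r$ is not identically zero on any of them. By induction the functions $\phi_I'^{\,2}$ are the restrictions of a $P^{(2)}$-combination $g'$ of the coefficients of $\Psi_{r-1}$. Then $p^2+a_rg'$ restricts to $\phi_I^2$ for all large $I\subset[r]$. It has the required form by (2), since $1$ is a coefficient of $\Psi_r$. This proves the claim.

Apply the claim to $\phi_I=\sqrt{f|_{Z_I}}$. We obtain
$$f=\sum_i p_i^2\kappa_i+E_nq,$$
where $p_i,q\in P$ and the $\kappa_i$ are the coefficients of $\Psi_n$. Put $\Delta=\prod_{i<j}(x_i+x_j)$ and
$$\mathcal S(g)=\Delta^{-2}\sum_{\sigma\in S_n}\sigma\big((x_1^{n-1}x_2^{n-2}\cdots x_{n-1})^2g\big).$$
This operator is $A$-linear, and $\mathcal S(1)=1$. It maps $P^{(2)}$ into $A^{(2)}$, because a sum over $S_n$ is divisible by $\Delta$ in characteristic 2. Thus
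$$f=\sum_i\mathcal S(p_i^2)\kappa_i+E_n\mathcal S(q).$$
Both $E_n\mathcal S(q)$ and $\Delta^2\mathcal S(q)$ are polynomials, and $E_n$ is coprime to $\Delta$. So $\mathcal S(q)\in A$. Lemma 1 and Proposition 3 now give $f\in M_n$. ∎

If $|I|=n-1$, the $D_{ij}$ with $i,j\in I$ span the tangent directions of $Z_I$. So every element of $B_n$ is a square on such a hyperplane. For $n=5$ these are all the large sets. Hence $M_5=B_5=A^{(2)}+c_5A$, which is Baek's theorem.

## 5. Proof of Theorem B

The opening assertions were proved in Sections 2 and 3.

**Part 1.** Suppose the ideal lies in no prime of height one. Given an even $I\ni i,j$, choose $a\in A\setminus x_IP$ with $a^2f\in M_n$. Then $x_I$ divides $a^2D_{ij}f$, hence $D_{ij}f$. So $f\in B_n$.

Conversely, let $f\in B_n$ and let $\mathfrak p\subset A$ be a prime of height one. We must show that $f$ lies in the ring
$$M'=\{g/a^2:\ g\in M_n,\ a\in A\setminus\mathfrak p\}.$$
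This ring contains $A_{\mathfrak p}^{(2)}$ and $E_nA_{\mathfrak p}$. So we may assume $E_n\in\mathfrak p$, that is, $\mathfrak p=A\cap x_IP$ for some large $I$.

Since $E_n$ vanishes to order one along $Z_I$, it is a uniformizer of $A_{\mathfrak p}$. Let $K$ be the residue field. Then $M'$ is the preimage of a field $K'$ with $K^{(2)}\subset K'\subset K$. By the differential criterion for 2-independence, the residue $\bar f$ lies in $K'$ as soon as $d\bar f\in K\,dK'$ in $\Omega_{K/\mathbb F_2}$.

The function field $K_I$ of $Z_I$ is generated over $K$ by the $x_k$. These are the pairwise distinct roots of a polynomial of degree $n$ over $K$. So $K_I/K$ is finite separable, and it suffices to show that $d\bar f\in K_I\,dK'$ in $\Omega_{K_I/\mathbb F_2}$.

The $D_{ij}$ with $i,j\in I$ kill $\bar f$. Hence $d\bar f$ lies in the span of the $dx_k$ with $k\notin I$. On the other hand, $K'$ contains
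$$\tau_n(x_n^{2r+1})|_{Z_I}=\sum_ku_kx_k^{2r+1}\quad(r\ge0),\qquad u_k=\frac{s_{kn}(a_n)}{\prod_{j\ne k}(x_j+x_k)^2}\bigg|_{Z_I}.$$
For $k\in I$ we have $u_k=0$. For $k\notin I$, pairing $J$ with $J\triangle I$ shows that $u_k$ is a nonzero square. So the differentials of these elements are
$$\sum_{k\notin I}u_kx_k^{2r}\,dx_k\qquad(r\ge 0).$$
By the Vandermonde determinant, their span contains every $dx_k$ with $k\notin I$. This proves part 1.

**Part 2.** For $f\in B_n$ and $i\neq j$, the polynomial $D_{ij}f$ is divisible by $2^{n-3}$ distinct linear forms. If $\deg f\le2^{n-3}$, all $D_{ij}f$ vanish, so $f$ is a square.

**Part 3.** We know that $E_nA\subset M_n$. Suppose $f$ and $c_2f$ both lie in $B_n$. Since $D_{ij}c_2=x_i+x_j$, every $x_I$ with $I$ large divides $f$. Thus $f\in E_nA$. ∎

## 6. A class of degree 17 for Spin(14)

Let $G=\mathrm{Spin}(14)$, and let $S^+$ be a half-spin representation. We use the following known result; see [R] and [G, §21].

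> Over an algebraically closed field of characteristic different from 2, $G$ has an open orbit $U\subset\mathbb P(S^+)$. The stabilizer of a point $s_0\in U$ is $(G_2\times G_2)\rtimes\mu_8$. The vector representation is the orthogonal sum $V'\perp V''$ of the 7-dimensional representations of the two factors, and a generator of $\mu_8$ interchanges $V'$ and $V''$.

**Proposition 5.** *The ring $M_7$ contains a nonzero element of degree 17.*

*Proof.* It suffices to construct a class over the prime field and to check over its algebraic closure that the torus restriction is nonzero.

**Construction.** Let $\tilde U$ be the orbit of $(s_0,V')$ in $U\times\mathrm{Gr}(7,V)$. Its fibre over a point of $U$ consists of the two 7-dimensional subspaces stable under the identity component of the reduced stabilizer. So $\tilde U$ is Galois-stable and is defined over the prime field.

The projection $\pi:\tilde U\to U$ is finite and flat by homogeneity. The two points of a geometric fibre have the same multiplicity. This is a power of the characteristic exponent, hence odd.

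Let $\mathcal V$ be the tautological bundle on $\tilde U$, and consider
$$\pi_*\big(c_4(\mathcal V)\,c_6(\mathcal V)\,c_7(V/\mathcal V)\big)\in\mathrm{Ch}^{17}_G(U).$$
Extend this to a class $\sum_i\alpha_ih^i$ on $\mathbb P(S^+)$, where $h$ is the hyperplane class and $\alpha_i\in\mathrm{Ch}^{17-i}(BG)$. Put $\alpha=\alpha_0$. Restrict to $s_0$, equivariantly for $G_2\times G_2$. This group has no nontrivial characters, so $h$ restricts to zero. We get
$$\alpha|_{G_2\times G_2}=c_4(V')c_6(V')c_7(V'')+c_4(V'')c_6(V'')c_7(V').\tag{3}$$
We assume $\alpha|_T=0$ and derive a contradiction.

**Restriction to codes.** We use the correspondence between binary codes and elementary abelian subgroups of spin groups; compare [W]. An orthonormal basis of $V$ identifies $\mathbb F_2^{14}$ with the diagonal subgroup of $\mathrm O(14)$. Let $C\subset\mathbb F_2^{14}$ be a 6-dimensional subspace in which all Hamming weights are divisible by 4. Its preimage $\tilde C\subset G$ is elementary abelian, so $\mathrm{Ch}(B\tilde C)=\mathrm{Sym}(C^\vee)[\zeta]$.

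Conjugation by a lift of an even-weight vector $v$ fixes $C^\vee$ and translates $\zeta$ by the linear form $y\mapsto v\cdot y$. Every linear form on $C$ arises in this way, because $(1,\dots,1)\notin C$. Since $17<64$, (I1) shows that $\alpha|_{\tilde C}\in\mathrm{Sym}^{17}(C^\vee)$.

Regard $\alpha|_{\tilde C}$ as a function on $C\otimes\overline{\mathbb F}_2\subset\overline{\mathbb F}_2^{14}$. As $C$ varies, these functions agree on intersections. They are compatible with permutations of the coordinates, since these are induced by conjugation in $G$. So the value at a point $y$ depends only on the polynomial $w=\prod_{i=1}^{14}(X+y_i)$. Denote this value by $\alpha(w)$.

We use four codes. In each case the displayed parameters form a homogeneous system of parameters on the code, so they take arbitrary values in $\overline{\mathbb F}_2$.

*(a) The vectors $(y_1,y_1,\dots,y_7,y_7)$ with $\sum y_i=0$.* Here
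$$w=(X^7+c_2X^5+\dots+c_7)^2.$$
The group $\tilde C$ lies in a maximal torus, so $\alpha(w)=0$ by assumption.

*(b) The sum of two simplex codes of length 7.* Here
$$w=(X^7+d_4X^3+d_6X+d_7)(X^7+d_4'X^3+d_6'X+d_7').$$
The group $G_2$ contains a subgroup $\mu_2^3$ acting on $V'$ through its seven nontrivial characters. So, up to conjugacy, this code is the image of $\mu_2^3\times\mu_2^3\subset G_2\times G_2$. By (3),
$$\alpha(w)=d_4d_6d_7'+d_4'd_6'd_7.$$

*(c) The sum of the extended Hamming code of length 8 and the code of vectors $(y_1,y_1,y_2,y_2,y_3,y_3)$ with $\sum y_i=0$.* Here
$$w=(X^8+d_4X^4+d_6X^2+d_7X+d_8)(X^3+b_2X+b_3)^2.$$
By (I2) for $\mathrm{AGL}_3(\mathbb F_2)\times S_3$, the function $\alpha(w)$ is a polynomial of weighted degree 17 in the $d_i$ and $b_i$. By (a) it vanishes when $d_7=0$. When $d_8=0$, the polynomial $w$ has form (b) with $(d_4',d_6',d_7')=(b_2^2,b_3^2,0)$. Therefore
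$$\alpha(w)=d_7\,(b_2^2b_3^2+\varepsilon\, d_8b_2)\quad\text{for some }\varepsilon\in\mathbb F_2.\tag{4}$$

*(d) The vectors $(y_1,y_1+u,\dots,y_6,y_6+u,u,u)$ with $\sum y_i=0$.* Put $Y=X^2+uX$. Then
$$w=(X+u)^2(Y^6+C_2Y^4+C_3Y^3+\dots+C_6),\qquad \deg C_i=2i.$$
Permutations of the six pairs, together with swaps within an even number of them, form a group acting faithfully on the code. Its order is $2^5\cdot6!=4\cdot6\cdot8\cdot10\cdot12$. By (I2), $\alpha(w)\in\mathbb F_2[u,C_2,\dots,C_6]$.

**Contradiction.** For arbitrary $u,s,p,q,r$ consider
$$w=(X+u)^2(Y+s)^2(Y^4+pY^2+qY+r).$$
It has form (c), with $b_2=s+u^2$, $b_3=us$, $d_7=uq$ and $d_8=r$. So (4) gives
$$\alpha(w)=u^7qs^2+u^3q(s^4+\varepsilon r)+\varepsilon\,uqrs.$$
It also has form (d), with
$$(C_2,\dots,C_6)=(p+s^2,\ q,\ r+ps^2,\ qs^2,\ rs^2).$$
Only even powers of $s$ occur in the $C_i$, so $\varepsilon=0$. The coefficient $qs^4$ of $u^3$ must then be a linear combination of the three monomials of degree 14 in the $C_i$:
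$$C_2^2C_3=q(p^2+s^4),\qquad C_3C_4=q(r+ps^2),\qquad C_2C_5=q(ps^2+s^4).$$
The monomials $qp^2$, $qr$ and $qps^2$ show successively that all three coefficients vanish. This is a contradiction. ∎

Let $\theta$ be any nonzero element of $B_7$ of degree 17. It is symmetric and is not a square, so $D_{ij}\theta\neq0$ for all $i\ne j$. Comparing degrees gives
$$D_{ij}\theta=\prod_{I\text{ even},\ I\supset\{i,j\}}x_I.\tag{5}$$
Euler's identity in the coordinates $x_1,\dots,x_6$ now gives the formula for $\theta$ in Theorem C. So $\theta$ is unique, and $\theta\in M_7$ by Proposition 5.

## 7. Proof of Theorem C

### Notation

Let $Z=Z_{\{1,2,3,4\}}$. On $Z$ we also have $x_5+x_6+x_7=0$. Throughout, $\{k,l,m\}=\{5,6,7\}$.

Let $e_i$ be the elementary symmetric functions of $x_1,\dots,x_4$ on $Z$, and let $b_i$ be those of $x_5,x_6,x_7$. By (I2), the $S_4\times S_3$-invariant functions on $Z$ form the ring
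$$R=\mathbb F_2[e_2,e_3,e_4,b_2,b_3].$$
On $Z$ we have $c_2=e_2+b_2$, $c_3=e_3+b_3$ and $c_4=e_4+e_2b_2$. So $R=\mathbb F_2[c_2,c_3,c_4,b_2,b_3]$.

Put $R_0=R^{(2)}[b_2,b_3]$. For $f\in A$, the conditions defining $B_7$ with $|I|=4$ say that $f|_Z\in R_0$. Those with $|I|=6$ say that $f$ is a square modulo $c_7$. These are the two conditions in Theorem C. It remains to prove $B_7\subset M_7$.

Let $R'=R[X]/(X^3+b_2X+b_3)$, and write $\rho_k=\rho(x_k)$ for $\rho\in R'$. Evaluation at $x_k$ identifies $R'$ with
$$R[x_k]=\mathbb F_2[e_2,e_3,e_4,x_k,x_lx_m],$$
which is the invariant ring of $S_4\times\langle s_{lm}\rangle$. Put
$$\psi=X^3+e_2X+e_3=c_2X+c_3\in R',\qquad \delta=e_4\psi_5\psi_6\psi_7\in R.$$

### The push-forwards on $Z$

On $Z$, the product of $X+x_J$ over the odd subsets $J\subset[4]$ is $(X^4+e_2X^2+e_3X+e_4)^2$. Over the even subsets it is $(X^4+e_2X^2+e_3X)^2$. Hence the product of the $x_I$ over the even $I\subset[7]$ with a given intersection with $\{5,6,7\}$ is as follows.

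| $I\cap\{5,6,7\}$ | $\{k\}$ | $\{k,l\}$ | $\{5,6,7\}$ |
|---|---|---|---|
| product on $Z$ | $\prod_{j\le4}(x_k+x_j)^2$ | $(x_m\psi_m)^2$ | $e_4^2$ |

In particular,
$$\prod_{I\text{ even},\ I\supset\{k,l\}}x_I\Big|_Z=(e_4x_m\psi_m)^2.\tag{6}$$

In the sums defining $\tau_7$ and $\tau_7\tau_6$, the terms with a summation index in $[4]$ vanish on $Z$. By the table, the index $k$ in $\tau_7$ contributes the factor $(e_4\psi_l\psi_m)^2$. Given $k$, the index $l$ in $\tau_6$ contributes $\psi_k^2$. So for polynomials $g$ over $\mathbb F_2$,
$$\tau_7(g(x_7))|_Z=\sum_{k}(e_4\psi_l\psi_m)^2g(x_k),\qquad \tau_7\tau_6(g(x_7,x_6))|_Z=\delta^2\sum_{k\ne l}g(x_k,x_l).$$
By Proposition 3, both lie in $M_7|_Z$.

In the second formula take $g$ to be $x_7^2x_6$ times a monomial in $b_2,b_3$, written in the variables $x_6,x_7$. We have $\sum_{k\ne l}x_k^2x_l=b_3$, and these monomials span $R_0$ over $A^{(2)}$. Therefore
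$$\delta^2b_3R_0\subset M_7|_Z.\tag{7}$$

For $\rho\in R'$ define
$$\Theta(\rho)=\sum_kx_k(e_4\psi_l\psi_m\rho_k)^2.$$
This is additive in $\rho$. We claim that
$$\Theta(\rho)\in M_7|_Z\quad\text{for }\rho\in A[X]+\psi R'.\tag{8}$$
For $\rho\in A[X]$ this follows from the formula for $\tau_7$. For $\rho=\psi\rho'$ we have $\Theta(\rho)=\delta^2\sum_k x_k\rho_k'^{\,2}$. The first, third and fifth power sums of $x_5,x_6,x_7$ are $0$, $b_3$ and $b_2b_3$, so (7) applies.

Now let $f\in B_7$. We subtract elements of $M_7$ from $f$ until $f|_Z$ is a square.

### Step 1: a normal form

Write
$$f|_Z=r_0^2+r_1^2b_3+r_2^2b_2b_3+r_3^2b_2,\qquad r_i\in R.$$
The derivation $D_{kl}$ is tangent to $Z$. It sends $b_2$, $b_3$, $b_2b_3$ to $x_m$, $x_m^2$, $x_m^4$. Hence
$$D_{kl}f|_Z=(r_1x_m+r_2x_m^2)^2+r_3^2x_m.$$
This is divisible by the square (6). Applying $D_{km}$ shows that $r_3^2$ is divisible by that square too. The sixteen linear factors of $b_3\delta$ are distinct, so $r_3\in b_3\delta R$. By (7) we may subtract an element of $M_7$ and assume $r_3=0$.

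By symmetry there is now an $\eta\in R'$ with $r_1+r_2X=e_4\psi\eta$. Equivalently,
$$D_{kl}f|_Z=(e_4x_m\psi_m\eta_m)^2.\tag{9}$$
In the basis $1,X,X^2$, the $X^2$-coefficient of $\psi\eta=(c_2X+c_3)\eta$ vanishes. Since $c_2$ and $c_3$ are coprime in $R$, it follows that
$$\eta=\lambda+\mu X\psi\qquad\text{with }\lambda,\mu\in R.$$

### Step 2: a symmetry of $\eta$

Let $Z_1\subset Z$ be the 4-dimensional subspace
$$x_1+x_2=x_3+x_4=x_5+x_6=x_7.$$
Put $u=x_7$, $s_1=x_1x_2$, $s_2=x_3x_4$ and $s_3=x_5x_6$. A copy of $S_3$ acts on $Z_1$ by permuting the ordered pairs $(1,2),(3,4),(5,6)$. On $Z_1$,
$$\prod_{i\le6}(X+x_i)=\prod_{j\le3}(X^2+uX+s_j).$$
We record three facts about restriction to $Z_1$.

* The image of $A[x_7]$ is $\Sigma=\mathbb F_2[u,s_1,s_2,s_3]^{S_3}$. Indeed, $A[x_7]$ is generated by $x_7$ and the coefficients of the displayed polynomial.
* The ring $R[x_7]$ maps into $\mathbb F_2[u,s_1,s_2,s_3]$, with kernel $(\psi_7)$. Indeed, the kernel is a prime of height one. It contains $\psi_7$, which is irreducible because it is monic and linear in $e_3$.
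* On $Z_1$ we have $c_2=s_1+s_2+s_3\neq0$. Since $\psi_7=0$, we also have $\psi_5=c_2x_6$ and $\psi_6=c_2x_5$.

The derivation $D_{13}+D_{57}$ commutes with this $S_3$, and $D_{13}f$ vanishes on $Z$. So the function
$$D_{57}f|_{Z_1}=(c_2s_1s_2s_3\,\eta_6)^2$$
is $S_3$-invariant. Also $\eta_6|_{Z_1}=\lambda+\mu c_2s_3$ lies in $\mathbb F_2[u,s_1,s_2,s_3]$. We conclude that
$$\eta_6|_{Z_1}\in\Sigma.\tag{10}$$

### Step 3: subtracting a multiple of $\theta$

Let $Z_2\subset Z_1$ be given by $x_1+x_3=x_5$. It is 3-dimensional, and $x_1,\dots,x_7$ are its seven nonzero linear forms. On $Z_2$ we have $c_2=c_3=0$, and $c_4,c_6,c_7$ generate the invariants of $\mathrm{GL}_3(\mathbb F_2)$ by (I2). The kernel of restriction from $R$ to $Z_2$ is a prime of height two, so it equals $(c_2,c_3)$.

On $Z_2$ we have $\lambda=\eta_6$. Since $\lambda\in R$, this function is fixed by the stabilizer of the set $\{x_5,x_6,x_7\}$ in $\mathrm{GL}_3(\mathbb F_2)$. By (10) it comes from $A[x_7]$, so it is also fixed by the stabilizer of $x_7$. These two maximal parabolic subgroups generate $\mathrm{GL}_3(\mathbb F_2)$. Hence
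$$\lambda\equiv a\pmod{(c_2,c_3)R}\quad\text{for some }a\in A.$$

By (5) and (6), the class $\theta$ has $r_3=0$ and satisfies (9) with $\eta=1$. Replacing $f$ by $f+a^2\theta$, we may assume $\lambda\in(c_2,c_3)R$. Property (10) still holds.

### Step 4: the last subtraction

For $\rho\in R'$ we have
$$D_{kl}\Theta(\rho)=\big(e_4\psi_m(\psi_l\rho_k+\psi_k\rho_l)\big)^2.$$
For $\rho=1,X,X^2$, the quotient $(\psi_l\rho_k+\psi_k\rho_l)/x_m$ equals, respectively,
$$c_2,\qquad c_3,\qquad c_2b_2+x_m\psi_m.$$
Since $\lambda\in(c_2,c_3)R$, we can therefore choose $\rho\in R'$ with
$$x_m\eta_m=\psi_l\rho_k+\psi_k\rho_l.$$
By (9), we then have $D_{kl}\Theta(\rho)=D_{kl}f|_Z$ for all $k,l$.

Take $m=6$ and restrict to $Z_1$. This gives $\eta_6=c_2\rho_7$ on $Z_1$. By (10), $\rho_7|_{Z_1}$ is $S_3$-invariant, so it lies in $\Sigma$. The first two facts of Step 2 now show that $\rho\in A[X]+\psi R'$. By (8), $\Theta(\rho)=g|_Z$ for some $g\in M_7$.

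The function $(f+g)|_Z$ is killed by the $D_{kl}$ and by the $D_{ij}$ with $i,j\le4$. These span the tangent directions of $Z$, so it is a square. By symmetry, $f+g$ is a square on every $Z_I$ with $|I|=4$. Being in $B_7$, it is also a square on every $Z_I$ with $|I|=6$. Proposition 4 gives $f+g\in M_7$.

Hence $M_7=B_7$. The assertion about degree 17 follows from Section 6 and part 2 of Theorem B. ∎

**Corollary 6.** *Define $\tilde B_7\subset\mathbb F_2[c_1,\dots,c_7]$ by the same divisibility conditions as $B_7$, taken in $\mathbb F_2[x_1,\dots,x_7]$. Then $\mathcal I(\Gamma^+(14))=\tilde B_7[t]$.*

*Proof.* Proposition 2 gives $\tilde M_7\subset\tilde B_7$. Let $f\in\tilde B_7$ be homogeneous. By Theorem C, $f=g+c_1f'$ with $g\in\tilde M_7$ and $f'\in\tilde A$ homogeneous. We have $D_{ij}c_1=0$, and $c_1$ is coprime to $x_I$ for every nonempty even $I$. So $f'\in\tilde B_7$. Since $c_1\in\tilde M_7$, induction on the degree gives $f\in\tilde M_7$. Now apply Lemma 1. ∎
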